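\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hR}{\widehat{\mathbb{R}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Limit theorems without moments]{Limit theorems for free and Boolean faces without moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the limit problem for sums of free, bi-free and free-Boolean families of unbounded noncommuting variables. Along any infinitesimal array these sums converge if and only if the Boolean sums converge, and the limits are exactly the infinitely divisible laws. For tracial laws we prove a L\'evy--Khintchine formula and the Bercovici--Pata theorem in several variables. We also classify the free stable laws. Those of index $\alpha<2$ correspond to generating tuples in Haagerup $L^\alpha$-spaces, and every type III factor with separable predual occurs.
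\end{abstract}

\section{Introduction}

Each independence relation in noncommutative probability has an additive convolution, and hence a limit problem: which laws are limits of sums of many small independent variables, and when does a given sum converge? For one self-adjoint variable the answer is complete and needs no moments. Bercovici and Voiculescu \cite{BV} defined the free convolution of arbitrary probability measures and found its infinitely divisible and stable laws. Bercovici and Pata \cite{BP1} showed that classical, free and Boolean sums of identically distributed variables converge simultaneously. General infinitesimal arrays are studied in \cite{BP2,CG,Wang}, and convolutions defined by trees in \cite{DJW}.

Less is known for families of variables. Voiculescu \cite{Voi} obtained bi-free independence from the left and right actions on a reduced free product. Liu \cite{Liu} obtained free-Boolean independence by compressing one face to the first level of that product, and combined all three kinds of faces in \cite{Liu2}. The limit theorems for these relations, and even those for free families, concern bounded variables or convergence of moments. Examples are the central limit theorems in \cite{Voi,Liu}, the Boolean-to-free bijections in \cite{BN,BPV}, and the results of \cite{Gao,JL}. The closest exception known to us is the work of Hasebe, Huang and Wang \cite{HHW} on bi-free convolution of arbitrary planar measures, where the two variables commute.

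The purpose of this paper is to solve the limit problem for families with left, right and Boolean faces, with no assumption of moments, commutativity or traciality. Our main result, Theorem \ref{main}, says that the sums along an infinitesimal array converge if and only if the Boolean sums converge. It also identifies the limits with the infinitely divisible laws and realizes each of them on a Fock space. Free, bi-free and free-Boolean independence are special cases. For tracial laws the L\'evy measure is a semifinite von Neumann algebra with a tuple of generators, and tensor, free and Boolean sums again converge simultaneously.

The stable laws show a feature which has no counterpart in one variable. A classical stable law on $\R^d$ is described by a measure on the sphere. We prove that a tracial free stable law of index $\alpha<2$ is described by a von Neumann algebra $M$ and a generating tuple in the Haagerup space $L^\alpha(M)$. Measures on the sphere are the case of commutative $M$. Although the variables are affiliated with a finite von Neumann algebra, $M$ can be any type III factor with separable predual. Stable processes indexed by tracial $L^p$-spaces were constructed earlier by Junge \cite{Junge}, for the purpose of Banach space embeddings.

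The proof treats one operator at a time. We factor the resolvent of a sum and show that it is close in norm to the resolvent of an operator on Fock space. Norm estimates pass to products, so joint laws can be compared whether or not the faces commute. For bounded variables, the Fock model is due to Glockner, Sch\"urmann and Speicher \cite{GSS}, and a coupling of this kind was used by Jekel and Liu \cite{JL}. The factorization is an operator form of the subordination equations for free convolution; compare \cite{Len}. We do not treat the monotone faces of \cite{Liu}.

The paper is organized as follows. In Section 2, we define laws of unbounded families and their Boolean coordinates. In Section 3, we construct the convolution and the Fock model. In Section 4, we prove the main theorem. In Section 5, we prove the L\'evy--Khintchine formula and compare with tensor independence. In Section 6, we classify the stable laws. In Section 7, we give a necessary and sufficient condition for the central limit theorem.

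\section{Preliminaries}

Inner products are linear in the first variable, and $|a\rangle\langle b|$ is the map $c\mapsto\langle c,b\rangle a$. Let $\hR=\R\cup\{\infty\}$. For $z\in\C\setminus\R$, let $r_z\in C(\hR)$ be the function $r_z(x)=(z-x)^{-1}$.

\begin{definition}
An \emph{extended operator} $X$ on a Hilbert space $H$ is a unital $*$-homomorphism $f\mapsto f(X)$ from $C(\hR)$ to $B(H)$. We write $X_m\to X$ if $f(X_m)\to f(X)$ strongly for every $f$.
\end{definition}

Thus $X$ is a self-adjoint operator on a closed subspace, with the value $\infty$ on its complement. By truncation, $X$ is a limit of bounded self-adjoint operators. The function $r_z$ generates $C(\hR)$ and is norm continuous in $z$. Hence, if $z_m\to z\in\C^+$ and $r_{z_m}(X_m)\to R$ $*$-strongly, then $X_m$ converges to an extended operator $X$ with $r_z(X)=R$.

\begin{definition}
A \emph{family} consists of a Hilbert space $H$, a unit vector $\xi$ and extended operators $X_1,\dots,X_d$ whose distributions with respect to $\xi$ do not charge $\infty$. These distributions are the \emph{marginals}. Let $\A$ be the full unital free product of $d$ copies of $C(\hR)$, and write $f(x_j)$ for the elements of the $j$-th copy. The \emph{law} of the family is the state $a\mapsto\langle a(X)\xi,\xi\rangle$ on $\A$. We denote by $\M$ the set of laws, with the weak$^*$ topology.
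\end{definition}

The laws of bounded families are dense in $\M$. A sequence of laws is relatively compact in $\M$ if its marginals converge weakly to probability measures on $\R$.

\begin{remark}
The value $\infty$ is allowed in order to have this compactness: if $p$ is the projection onto $\xi^\perp$, the pairs $(X_1,np)$ have constant marginals. For a tracial law the spectral projections at $\infty$ have trace zero. So tracial laws are just the laws of tuples of self-adjoint operators affiliated with a von Neumann algebra with a faithful normal tracial state.
\end{remark}

Consider one operator $X$ of a family, and write $H=\C\xi\oplus H^\circ$. Put
$$G(z)=\langle r_z(X)\xi,\xi\rangle,\qquad K(z)=z-\frac1{G(z)},\qquad u(z)=\frac{r_z(X)\xi}{G(z)}-\xi\in H^\circ .$$
The condition that $\infty$ is not charged means that $K(iy)=o(y)$ as $y\to\infty$, and then $K(z)=o(z)$ nontangentially.

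\begin{lemma}\label{coordinates}
There is an extended operator $T$ on $H^\circ$ such that
\begin{equation}\label{schur}
r_z(X)=G(z)\,|\xi+u(z)\rangle\langle\xi+u(\bar z)|+\big(0\oplus r_z(T)\big),
\end{equation}
\begin{equation}\label{cocycle}
\begin{aligned}
u(z)-u(w)&=(w-z)\,r_z(T)u(w),\\
K(z)-K(w)&=(w-z)\langle u(z),u(\bar w)\rangle .
\end{aligned}
\end{equation}
Conversely, every triple $(K,u,T)$ which satisfies \eqref{cocycle}, $K(\bar z)=\overline{K(z)}$ and $K(iy)=o(y)$ comes from a unique $X$.
\end{lemma}

\begin{proof}
If $X$ is bounded, write
\begin{equation}\label{blocks}
X=\begin{pmatrix}\gamma&\langle v|\\ |v\rangle&T\end{pmatrix}.
\end{equation}
Then $u(z)=r_z(T)v$ and $K(z)=\gamma+\langle r_z(T)v,v\rangle$. Formula \eqref{schur} is the Schur complement formula, and \eqref{cocycle} is the resolvent identity for $T$. The general case follows by bounded approximation, because \eqref{schur} expresses $r_z(T)$ continuously in terms of $r_z(X)$.

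For the converse, taking $w=\bar z$ in \eqref{cocycle} gives
\begin{equation}\label{norm}
\|u(z)\|^2=\|u(\bar z)\|^2=-\im K(z)/\im z .
\end{equation}
Hence $F(z)=z-K(z)$ does not vanish. Let $R(z)$ be the right side of \eqref{schur} with $G=1/F$, and let $e(z)=\xi+u(z)$. By \eqref{cocycle},
$$(w-z)\big(0\oplus r_z(T)\big)e(w)=e(z)-e(w),\qquad (w-z)\langle e(w),e(\bar z)\rangle=F(w)-F(z).$$
Multiplying out gives $(w-z)R(z)R(w)=R(z)-R(w)$. Also $R(z)^*=R(\bar z)$. Thus $R$ is the resolvent of an extended operator.
\end{proof}

We call $(K,u,T)$ the \emph{Boolean coordinates} of $X$. If $X_m\to X$, the coordinates converge: $K$ locally uniformly, $u$ locally uniformly in norm, and $T$ as an extended operator. Given a family with coordinates $(K_j,u_j,T_j)$, define for $n\ge2$
$$\beta(j_1,w_1;\dots;j_n,w_n)=\big\langle r_{w_2}(T_{j_2})\cdots r_{w_{n-1}}(T_{j_{n-1}})\,u_{j_n}(w_n),\ u_{j_1}(\bar w_1)\big\rangle .$$
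We call $n$ the length. These functions are analytic in each $w_m$. By \eqref{schur}, they are polynomials in the $G_j^{\pm1}$ and the mixed moments of resolvents. Conversely, those moments are polynomials in the $G_j$ and the $\beta$'s. Therefore the $K_j$ and the $\beta$'s determine the law, and $\mu_n\to\mu$ in $\M$ if and only if these functions converge pointwise.

The \emph{Boolean sum} of families $X_k=(X_{kj})_j$ is the family with coordinates $(\sum_kK_{kj},\bigoplus_ku_{kj},\bigoplus_kT_{kj})$. Its law is denoted by $\uplus_k\mu_k$. For $t>0$, the coordinates $(tK_j,\sqrt t\,u_j,T_j)$ define a law $\mu^{\uplus t}$. The $K_j$ and the $\beta$'s are additive under $\uplus$, so $(\mu^{\uplus t})_{t>0}$ is a semigroup.

We will use the following facts from \cite{BV}. For a probability measure $\nu$ on $\R$, the Voiculescu transform $\varphi_\nu(w)=(1/G_\nu)^{-1}(w)-w$ is defined on a truncated cone, is $o(w)$ there, and is additive under $\boxplus$. If $\nu_n\to\nu$ weakly, then $\varphi_{\nu_n}\to\varphi_\nu$ locally uniformly on a common truncated cone. The operation $\boxplus$ is weakly continuous, and the $n$-th roots of a $\boxplus$-infinitely divisible measure tend to $\delta_0$.

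\section{Convolution of unbounded families}

Fix a decomposition $\{1,\dots,d\}=I_\ell\sqcup I_r\sqcup I_b$ into a left, a right and a Boolean face. Any of them may be empty.

Given spaces $H_k=\C\xi\oplus H_k^\circ$ for $1\le k\le N$, let $H^\circ=\bigoplus_kH_k^\circ$. Let $\F$ be the full Fock space over $H^\circ$, with vacuum $\Omega$. We use the following operators on $\F$:
\begin{itemize}
\item $\ell(v)$ is the left creation operator, and $J$ reverses the order of tensors;
\item $\Lambda(B)$ applies $B\in B(H^\circ)$ to the first tensor factor and kills $\Omega$;
\item $P$ projects onto $\C\Omega$, $P_k$ onto $\C\Omega\oplus H_k^\circ$, and $Q_k$ onto the tensors whose first factor is in $H_k^\circ$.
\end{itemize}
For a bounded $X$ on $H_k$, written as in \eqref{blocks}, put
$$\lambda_k(X)=\gamma(1-Q_k)+\ell(v)(1-Q_k)+(1-Q_k)\ell(v)^*+\Lambda(T).$$
The reduced free product of the $H_k$ is the subspace of $\F$ spanned by $\Omega$ and the alternating tensors. It is invariant under $\lambda_k(X)$, $J$ and $P_k$, and on it $\lambda_k$ is the left regular representation. The \emph{sum} of bounded families $X_k$ is the family
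\begin{equation}\label{sum}
S_j=\begin{cases}\sum_k\lambda_k(X_{kj}),&j\in I_\ell,\\
\sum_kJ\lambda_k(X_{kj})J,&j\in I_r,\\
\sum_kP_k\lambda_k(X_{kj})P_k,&j\in I_b.\end{cases}
\end{equation}
The summands are bi-free if $I_b=\emptyset$, free-Boolean if $I_r=\emptyset$, and free-free-Boolean in general \cite{Voi,Liu,Liu2}. For $j\in I_b$, the operator $S_j$ is the Boolean sum on $\C\Omega\oplus H^\circ$, extended by zero. This makes sense for all families. Now we extend the left and right sums.

\begin{proposition}\label{factor}
Let $X_k$ be an extended operator on $H_k$ with coordinates $(K_k,u_k,T_k)$, for $1\le k\le N$. There is an extended operator $S$ such that $\sum_k\lambda_k(X_k^{(m)})\to S$ for all bounded approximations $X_k^{(m)}\to X_k$. Its distribution is the free convolution of those of the $X_k$. Suppose that $w,\omega_1,\dots,\omega_N\in\C^+$ satisfy
\begin{equation}\label{subord}
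\omega_k-K_k(\omega_k)=w\quad\text{for all }k,\qquad \sum_k\|u_k(\omega_k)\|^2<1 .
\end{equation}
Then $z=w+\sum_kK_k(\omega_k)$ is in $\C^+$, and
\begin{equation}\label{res}
r_z(S)=(1-L)^{-1}\Big(w^{-1}P+\Lambda\big(\textstyle\bigoplus_kr_{\omega_k}(T_k)\big)\Big)(1-\tilde L^*)^{-1},
\end{equation}
where $L=\sum_k\ell(u_k(\omega_k))(1-Q_k)$ and $\tilde L=\sum_k\ell(u_k(\bar\omega_k))(1-Q_k)$.
\end{proposition}

\begin{proof}
By \eqref{norm}, $\im\omega_k\le\im w$, and so $\im z\ge(1-\sum_k\|u_k(\omega_k)\|^2)\im w>0$. The summands of $L$ have orthogonal ranges, so $\|L\|^2\le\sum_k\|u_k(\omega_k)\|^2<1$. The same holds for $\tilde L$.

Suppose first that the $X_k$ are bounded, and let $B=wP+\Lambda(\bigoplus_k(\omega_k-T_k))$. Then
$$BL=\sum_k\ell(v_k)(1-Q_k)=(\tilde L^*B)^*,\qquad \tilde L^*BL=\sum_k\big(K_k(\omega_k)-\gamma_k\big)(1-Q_k).$$
By \eqref{subord}, $wP+\sum_k\omega_kQ_k+\sum_kK_k(\omega_k)(1-Q_k)=z$. Hence $(1-\tilde L^*)B(1-L)=z-S$, which proves \eqref{res}.

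In general, \eqref{subord} has a solution for $w=iy$ with $y$ large. Indeed, $\sum_k\sup|K_k|<y/4$ for the suprema over the disc $|\omega-iy|\le y/2$. Rouch\'e's theorem gives a unique $\omega_k$ in this disc, and \eqref{norm} gives $\sum_k\|u_k(\omega_k)\|^2<1/2$. Now take any solution of \eqref{subord}. By Hurwitz's theorem, the equations for $X_k^{(m)}$ with the same $w$ have solutions $\omega_k^{(m)}\to\omega_k$. The corresponding points $z^{(m)}$ tend to $z$, and the right sides of \eqref{res} converge $*$-strongly. This proves that $S$ exists and satisfies \eqref{res}. The statement on its distribution follows from the continuity of $\boxplus$.
\end{proof}

Thus \eqref{sum} defines a sum for arbitrary families. We denote its law by $\mu_1\odot\cdots\odot\mu_N$.

Next we construct the Fock model. For a bounded $X$ as in \eqref{blocks}, let $\hat X=\gamma+\ell(v)+\ell(v)^*+\Lambda(T)$ on the Fock space over $H^\circ$. If $\|u(w)\|<1$ and $z=w+K(w)$, the same computation gives
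\begin{equation}\label{fock}
r_z(\hat X)=\big(1-\ell(u(w))\big)^{-1}\big(w^{-1}P+\Lambda(r_w(T))\big)\big(1-\ell(u(\bar w))^*\big)^{-1}.
\end{equation}
By bounded approximation, this defines $\hat X$ for every $X$. Since $\langle r_{w+K(w)}(\hat X)\Omega,\Omega\rangle=1/w$ and $K(iy)=o(y)$, the distribution of $\hat X$ is a probability measure on $\R$ with Voiculescu transform $K$.

\begin{definition}
The \emph{Fock model} of a family $X$ with law $\mu$ consists of $\hat X_j$ for $j\in I_\ell$, of $J\hat X_jJ$ for $j\in I_r$, and of $X_j\oplus0$ for $j\in I_b$. Its law is denoted by $\Gamma(\mu)$.
\end{definition}

For the Boolean face, \eqref{schur} can be written as
\begin{equation}\label{bool}
r_w(X\oplus0)=\big(1-\ell(u(w))P\big)^{-1}D\,\big(1-P\ell(u(\bar w))^*\big)^{-1},
\end{equation}
where $D$ is $G(w)$ on $\C\Omega$, is $r_w(T)$ on $H^\circ$, and is $1/w$ on longer tensors.

\begin{proposition}\label{cont}
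The laws $\mu_1\odot\cdots\odot\mu_N$ and $\Gamma(\mu)$ depend only on the given laws, and they depend on them continuously. The operation $\odot$ is associative and commutative.
\end{proposition}

\begin{proof}
The resolvents \eqref{res}, \eqref{fock}, \eqref{bool}, their adjoints and their conjugates by $J$ all have the form $(1-C)^{-1}D(1-\tilde C^*)^{-1}$. Here $C$ creates a tensor factor, $\tilde C^*$ removes one, and $D$ acts on at most one factor. Expanding the geometric series writes the vacuum expectation of a product of $n$ such resolvents as a sum of terms
\begin{equation}\label{term}
\big\langle C_1^{a_1}D_1(\tilde C_1^*)^{b_1}\cdots C_n^{a_n}D_n(\tilde C_n^*)^{b_n}\,\Omega,\ \Omega\big\rangle .
\end{equation}
For a sum of families, split each operator further according to the index $k$. In a nonzero term, every tensor factor is created at some step $p$, is acted on by $D_m$ at some of the steps $p>m>q$, and is removed at a step $q<p$. It contributes one value of $\beta$. This pattern depends only on the exponents, the faces and the indices $k$. So each term is a polynomial in values of $\beta$, of $G_j$ and of $1/w$.

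Take $w=iy$ with $y$ large. For laws near the given ones, the geometric series converge uniformly, and the points $\omega_k$ and $z$ vary continuously. The resolvents at these points generate $\A$. This proves the first assertion. The second holds for bounded families by the associativity and commutativity of the reduced free product, and extends by continuity.
\end{proof}

\begin{remark}\label{ordinary}
If the $X_k$ are ordinary self-adjoint operators, then the $r_z(T_k)$ are injective by \eqref{schur}. Hence $S$ is an ordinary self-adjoint operator by \eqref{res}. If all variables are in the left face, we write $\boxplus$ for $\odot$. It preserves tracial laws, and for them it is the law of the usual sum of free affiliated operators, because truncations converge in measure.
\end{remark}

\section{Limits of infinitesimal arrays}

An array $(\mu_{nk})_{n\ge1,\,1\le k\le k_n}$ in $\M$ is \emph{infinitesimal} if its marginals tend to $\delta_0$ as $n\to\infty$, uniformly in $k$. Centering constants need no separate treatment, since a constant family can be split into small constant families and added to a row. A law is \emph{infinitely divisible} if it has an $n$-th root under $\odot$ for every $n$. In this section, we prove the following main theorem.

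\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item Let $(\mu_{nk})$ be an infinitesimal array. Then $\odot_k\mu_{nk}$ converges in $\M$ if and only if $\uplus_k\mu_{nk}$ converges in $\M$. If the second limit is $\mu$, the first is $\Gamma(\mu)$.
\item The map $\Gamma$ is a homeomorphism of $\M$ onto a closed subset of $\M$, and $\Gamma(\mu\uplus\mu')=\Gamma(\mu)\odot\Gamma(\mu')$.
\item A law is a limit as in (1) if and only if it is infinitely divisible, and if and only if it is in the range of $\Gamma$.
\end{enumerate}
\end{theorem}

We start with estimates for one variable, and drop the index $j$. Let $(K_{nk},u_{nk},T_{nk})$ be the coordinates of the array, and let $(K_n,u_n,T_n)$ be those of the Boolean sum of the $n$-th row. We have $K_{nk}\to0$ locally uniformly on $\C^+$, uniformly in $k$. Fix $w\in\C^+$. For large $n$, the equation $\omega-K_{nk}(\omega)=w$ has a unique solution $\omega_{nk}$ near $w$, and $\varepsilon_n=\max_k|\omega_{nk}-w|\to0$. By \eqref{cocycle},
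\begin{equation}\label{est1}
\|u_{nk}(\omega_{nk})-u_{nk}(w)\|\le c\,\varepsilon_n\|u_{nk}(w)\|,
\end{equation}
and likewise at $\bar\omega_{nk}$ and $\bar w$. Here $c$ denotes a constant depending only on $w$. Using \eqref{cocycle} again, and then \eqref{norm}, we get
\begin{equation}\label{est2}
\Big|\sum_kK_{nk}(\omega_{nk})-K_n(w)\Big|\le c\,\varepsilon_n\sum_k\|u_{nk}(w)\|^2\le c\,\varepsilon_n|K_n(w)| .
\end{equation}

\begin{lemma}\label{tight}
If the marginals of $\odot_k\mu_{nk}$ converge weakly to probability measures on $\R$, then so do those of $\uplus_k\mu_{nk}$.
\end{lemma}

\begin{proof}
For the Boolean face the marginals are the same. For the other faces, let $\nu_n\to\nu$ be a marginal of $\odot_k\mu_{nk}$. Listed row by row, the corresponding marginals $\nu_{nk}$ of the array tend to $\delta_0$. So on a fixed truncated cone all the Voiculescu transforms are defined, $\varphi_{\nu_n}\to\varphi_\nu$, and $\varphi_{\nu_{nk}}\to0$ uniformly in $k$. For $w$ in this cone and $n$ large, it follows that $\varphi_{\nu_{nk}}(w)=\omega_{nk}-w=K_{nk}(\omega_{nk})$. By additivity and \eqref{est2}, $K_n(w)\to\varphi_\nu(w)$. Since $\im K_n\le0$ on $\C^+$, Vitali's theorem shows that $K_n$ converges on $\C^+$. The limit is $o(y)$ at $iy$, which proves the lemma.
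\end{proof}

\begin{lemma}\label{compare}
Suppose that the marginals of $\uplus_k\mu_{nk}$ converge weakly to probability measures on $\R$. Then $\odot_k\mu_{nk}-\Gamma(\uplus_k\mu_{nk})\to0$ pointwise on $\A$.
\end{lemma}

\begin{proof}
The sum of the $n$-th row and the Fock model of its Boolean sum act on the same space $\F$. We show that their resolvents differ by $o(1)$ in norm. Their Boolean faces are equal, and the right face is conjugate to a left one by $J$. So consider one left variable, with sum $S_n$ and Fock model $\hat X_n$.

Let $K=\lim K_n$, and choose $w=iy$ with $|K(w)|<y/4$. Then $\|u_n(w)\|<1/2$ for large $n$, and \eqref{subord} holds by \eqref{est1}. We compare \eqref{res} with \eqref{fock}. The operator $\sum_k\ell(u_{nk}(w))Q_k$ is block diagonal with respect to the $Q_k$. Hence
$$\|L-\ell(u_n(w))\|\le c\,\varepsilon_n\|u_n(w)\|+\max_k\|u_{nk}(w)\|\longrightarrow0,$$
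and the same holds for $\tilde L-\ell(u_n(\bar w))$. The middle factors differ by at most $c\,\varepsilon_n$ in norm. By \eqref{est2}, the points at which the two resolvents are taken both tend to $z=w+K(w)\in\C^+$. Therefore $\|r_z(S_n)-r_z(\hat X_n)\|\to0$.

These resolvents, one for each variable, generate $\A$. So the images of any $a\in\A$ in the two representations differ by $o(1)$ in norm.
\end{proof}

\begin{lemma}\label{inj}
The map $\Gamma$ is injective.
\end{lemma}

\begin{proof}
The marginals of $\Gamma(\mu)$ determine the functions $K_j$, and hence the norms $\|u_j(w)\|$. We show by induction on $n$ that $\Gamma(\mu)$ determines the $\beta$'s of length $n$. By analyticity, it suffices to determine $\beta_*=\beta(j_1,w_1;\dots;j_n,w_n)$ when all $\|u_{j_m}(w_m)\|<\delta$, for a small $\delta$ depending on $n$. This condition holds on a nonempty open subset of each half-plane.

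Let $E$ be the vacuum expectation of the product of the $n$ resolvents \eqref{fock} or \eqref{bool} attached to the pairs $(j_m,w_m)$. This number is determined by $\Gamma(\mu)$. Let $g_m\ne0$ be the scalar by which $D_m$ acts on $\Omega$. If $n=2$, then $E=g_1g_2(1+\beta_*)$ when one of the two variables is Boolean, and $E=g_1g_2(1-\beta_*)^{-1}$ otherwise. So $\beta_*$ is determined.

Let $n\ge3$, and expand $E$ into the terms \eqref{term}. A tensor factor contributes a $\beta$ of length $n$ only if it is created at step $n$, is acted on at all the steps $n-1,\dots,2$, and is removed at step $1$. It then contributes $\beta_*$. A term has at most one such factor, since $D_2$ acts on at most one factor. Thus $E=c_1\beta_*+c_0$, where $c_0$ and $c_1$ involve only the $K_j$ and shorter $\beta$'s.

It remains to see that $c_1\ne0$. In a term which contributes to $c_1$, the operators $D_1$ and $D_n$ act on $\Omega$, and the other $D_m$ act on the distinguished factor. Every other factor contributes a $\beta$ of length two, of modulus at most $\delta^2$. The term with $a_n=b_1=1$ and all other exponents zero contributes $g_1g_n$. Summing over the remaining exponents gives
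$$\Big|\frac{c_1}{g_1g_n}-1\Big|\le(1-\delta)^{-2n}-1 ,$$
which is less than $1$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $\uplus_k\mu_{nk}\to\mu$, then $\odot_k\mu_{nk}\to\Gamma(\mu)$ by Lemma \ref{compare} and Proposition \ref{cont}. Conversely, suppose that $\odot_k\mu_{nk}\to\nu$. By Lemma \ref{tight}, the Boolean sums are relatively compact in $\M$. Every limit point $\mu$ satisfies $\Gamma(\mu)=\nu$, so there is only one by Lemma \ref{inj}.

(2) Suppose that $\Gamma(\mu_n)\to\nu$. For $j\notin I_b$, the function $K_j$ of $\mu_n$ is the Voiculescu transform of a marginal of $\Gamma(\mu_n)$. As in Lemma \ref{tight}, the marginals of $\mu_n$ converge. Compactness, continuity and injectivity show that $\mu_n$ converges to a law $\mu$ with $\Gamma(\mu)=\nu$. For the last formula, apply (1) to the array whose $n$-th row has $n$ copies of $\mu^{\uplus1/n}$ and $n$ copies of $\mu'^{\,\uplus1/n}$, and use Proposition \ref{cont}.

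(3) Limits are in the range of $\Gamma$ by (1). By (2), $\Gamma(\mu)=\Gamma(\mu^{\uplus1/n})^{\odot n}$ is infinitely divisible. Finally, suppose that $\nu=\nu_n^{\odot n}$ for all $n$. The marginals of $\nu_n$ are free or Boolean roots of those of $\nu$, so they tend to $\delta_0$. Thus $\nu$ is the limit of an infinitesimal array.
\end{proof}

\section{The L\'evy--Khintchine formula}

First we rewrite the convergence condition for identically distributed rows. Let
$$f_z(x)=\frac{zx}{z-x}=z^2r_z(x)-z,$$
and let $\I\subset\A$ be the non-unital $*$-algebra generated by all $f_z(x_j)$. Given a family $X$ with law $\mu$, let $X^t$ be the family with coordinates $(tK_j,\sqrt t\,u_j,T_j)$. By \eqref{schur}, as $t\downarrow0$,
$$f_z(X^t_j)=\begin{pmatrix}tK_j(z)+O(t^2)&\sqrt t\,z\langle u_j(\bar z)|+O(t^{3/2})\\ \sqrt t\,z|u_j(z)\rangle+O(t^{3/2})&f_z(T_j)+O(t)\end{pmatrix}.$$
Hence there are linear maps $\psi_\mu:\I\to\C$ and $\eta:\I\to H^\circ$ such that
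\begin{equation}\label{gen}
\mu^{\uplus t}(a)=t\psi_\mu(a)+O(t^2),\qquad t^{-1/2}a(X^t)\xi\to\eta(a).
\end{equation}
The error is uniform while the finitely many numbers $K_j(z)$ involved stay bounded. We have
\begin{equation}\label{triple}
\begin{aligned}
\psi_\mu(f_z(x_j))&=K_j(z),&\eta(f_z(x_j))&=zu_j(z),\\
\psi_\mu(b^*a)&=\langle\eta(a),\eta(b)\rangle,&\eta(ab)&=a(T)\eta(b).
\end{aligned}
\end{equation}
These are the relations of a Sch\"urmann triple \cite{Sch}. Since $f_z(T)=z^2r_z(T)-z$, the values of $\psi_\mu$ on products are triangular linear combinations of the $\beta$'s. So $\psi_\mu$ determines $\mu$, it is additive under $\uplus$, and $\mu_n\to\mu$ if and only if $\psi_{\mu_n}\to\psi_\mu$ pointwise.

\begin{proposition}\label{criterion}
Let $k_n\to\infty$, and let the marginals of $\mu_n\in\M$ tend to $\delta_0$. Then $\mu_n^{\odot k_n}\to\Gamma(\mu)$ if and only if $k_n\mu_n(a)\to\psi_\mu(a)$ for all $a\in\I$.
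\end{proposition}

\begin{proof}
Let $\mu_n'=\mu_n^{\uplus k_n}$. By Theorem \ref{main}, the first condition says that $\mu_n'\to\mu$. Either condition makes the numbers $K_j(z)$ of $\mu_n'$ bounded. For the second, this follows from $\mu_n(f_z(x_j))=zK/(z-K)$, where $K\to0$ is the number $K_j(z)$ of $\mu_n$. Now \eqref{gen} with $t=1/k_n$ gives $k_n\mu_n(a)=\psi_{\mu_n'}(a)+o(1)$.
\end{proof}

In the rest of this section and in Section 6, all variables are in the left face, so that $\odot=\boxplus$.

\begin{definition}
A \emph{L\'evy measure} $(N,\tau,Y)$ consists of a von Neumann algebra $N$, possibly zero, a normal faithful semifinite trace $\tau$, and self-adjoint operators $Y_1,\dots,Y_d$ affiliated with $N$, such that
$$\tau\big(Y_j^2(1+Y_j^2)^{-1}\big)<\infty\quad\text{for all }j$$
and $\I(Y)=\{a(Y):a\in\I\}$ is weakly dense in $N$. L\'evy measures are identified under trace-preserving isomorphisms which match the $Y_j$. A \emph{triplet} consists of $\gamma\in\R^d$, a real positive semidefinite $d\times d$ matrix $A$, and a L\'evy measure.
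\end{definition}

Let $h(x)=x/(1+x^2)$. Given a triplet, and bounded smooth functions $f,g,g_1,\dots,g_n$ vanishing at $0$, with $n\geq3$, put
\begin{equation}\label{LK}
\begin{aligned}
\psi(f(x_j))&=\gamma_jf'(0)+\tfrac12A_{jj}f''(0)+\tau\big((f-f'(0)h)(Y_j)\big),\\
\psi(f(x_i)g(x_j))&=A_{ij}f'(0)g'(0)+\tau\big(f(Y_i)g(Y_j)\big),\\
\psi(g_1(x_{j_1})\cdots g_n(x_{j_n}))&=\tau\big(g_1(Y_{j_1})\cdots g_n(Y_{j_n})\big).
\end{aligned}
\end{equation}

\begin{theorem}\label{LKthm}
For every triplet there is a law $\mu$ with $\psi_\mu=\psi$ on $\I$. The map sending the triplet to $\Gamma(\mu)$ is a bijection onto the set of laws which have a tracial $n$-th root under $\boxplus$ for every $n$.
\end{theorem}

\begin{proof}
Choose vectors $e_j\in\C^d$ with $\langle e_j,e_i\rangle=A_{ij}$. On $H^\circ=\C^d\oplus L^2(N,\tau)$, put
$$T_j=0\oplus Y_j,\qquad u_j(z)=z^{-1}\big(e_j\oplus f_z(Y_j)\big),\qquad K_j(z)=\psi(f_z(x_j)).$$
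The identities \eqref{cocycle} hold, and $K_j(iy)=o(y)$ by dominated convergence. Lemma \ref{coordinates} gives a law $\mu$, and $\psi_\mu=\psi$ by \eqref{triple}.

We show that $\Gamma(\mu)$ is tracial. Replace $Y_j$ by $Y_j^\varepsilon=Y_j1_{\{|x|>\varepsilon\}}(Y_j)$ in \eqref{LK}. The resulting functionals tend to $\psi$ as $\varepsilon\to0$. Each is the sum of the functional of a shifted semicircular family with real covariance and the functional $a\mapsto\tau(a(Y^\varepsilon))$. The $Y_j^\varepsilon$ are affiliated with a corner $pNp$ with $\tau(p)<\infty$. For $n>\tau(p)$, let $\mu_n$ be the mixture of their law in this corner, with weight $\tau(p)/n$, and the law of the zero family. Then $\mu_n$ is tracial, and $n\mu_n(a)=\tau(a(Y^\varepsilon))$ on $\I$. By Proposition \ref{criterion}, Theorem \ref{main}(2) and Remark \ref{ordinary}, $\Gamma(\mu)$ is a limit of tracial laws, and so it is tracial. The same applies to the root $\Gamma(\mu^{\uplus1/n})$, whose triplet has $\gamma$, $A$ and $\tau$ divided by $n$.

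Conversely, let $\nu$ have tracial roots $\nu_n$. Then $\nu=\Gamma(\mu)$, and $\psi_\mu=\lim n\nu_n$ is a trace on $\I$. We may assume that $\eta(\I)$ is dense in $H^\circ$. By traciality, $\Theta\eta(a)=\eta(a^*)$ defines an antiunitary involution. Let $H_1$ be the closure of $\eta(\I^2)$ and let $H_0$ be its complement. Both are invariant under $\Theta$, and $a(T)$ vanishes on $H_0$ for $a\in\I$. Let $\eta_1$ be the $H_1$-component of $\eta$. Since
$$\eta(ab)=a(T)\eta_1(b)=\Theta\, b^*(T)\,\Theta\,\eta_1(a),$$
the rule $\eta_1(a)\eta_1(b)=\eta_1(ab)$ is well defined. It makes $\eta_1(\I)$ a Hilbert algebra with involution $\Theta$. Let $Y_j$ be the restriction of $T_j$ to $H_1$, and let $N$ be the weak closure of $\I(Y)$. The natural trace of the Hilbert algebra \cite[I.6.2]{Dix} is a normal faithful semifinite trace $\tau$ on $N$ such that
$$\tau\big(b(Y)^*a(Y)\big)=\langle\eta_1(a),\eta_1(b)\rangle .$$
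In particular $\tau(Y_j^2(y^2+Y_j^2)^{-1})\le\|u_j(iy)\|^2$, which tends to $0$ as $y\to\infty$. Hence $Y_j$ does not take the value $\infty$, and $(N,\tau,Y)$ is a L\'evy measure.

We have $f_z-f_w=(z^{-1}-w^{-1})f_zf_w$. So the $H_0$-component $e_j$ of $\eta(f_z(x_j))$ does not depend on $z$, and $\Theta e_j=e_j$. Thus $A_{ij}=\langle e_j,e_i\rangle$ is real. By \eqref{triple}, the last two formulas in \eqref{LK} hold on $\I$. The identity for $f_z-f_w$ then gives the first one, with $\gamma_j=\psi_\mu(h(x_j))$.

For injectivity, we check that this construction recovers a given triplet. It suffices to show that $\I^2(Y)$ is dense in $L^2(N,\tau)$. If $\zeta$ is orthogonal to it, then $\zeta\perp Nb$ for every $b\in\I(Y)$ by weak density. Hence $\zeta b^*=0$ for all such $b$, and so $\zeta=0$.
\end{proof}

Now we compare with tensor independence. Let $\mu*\mu'$ be the law of the family $(X_j\otimes1+1\otimes X_j')_j$. In one variable, the equivalence of (1), (2) and (3) below is the theorem of Bercovici and Pata \cite{BP1}, which we use for the marginals.

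\begin{theorem}\label{BP}
Let $k_n\to\infty$, and let $\mu_n$ be tracial laws whose marginals tend to $\delta_0$. The following are equivalent:
\begin{enumerate}
\item $\mu_n^{*k_n}$ converges in $\M$;
\item $\mu_n^{\boxplus k_n}$ converges in $\M$;
\item $\mu_n^{\uplus k_n}$ converges in $\M$;
\item $k_n\mu_n$ converges on $\I$ to the functional \eqref{LK} of a triplet.
\end{enumerate}
In this case the limit in (2) is the law with that triplet.
\end{theorem}

\begin{proof}
The last three conditions are equivalent by Theorem \ref{main}, Proposition \ref{criterion} and the proof of Theorem \ref{LKthm}, which produces a triplet from any tracial $\psi_\mu$.

Assume (4). Let $\sigma_{nj}$ be the $j$-th marginal of $\mu_n$ multiplied by $k_nx^2/(1+x^2)$. These measures converge on $\hR$ to a finite measure which does not charge $\infty$, so they are bounded and tight. Write
$$e^{isx}-1=is\,h(x)+\frac{x^2}{1+x^2}\,g(x),\qquad g\in C_b(\R).$$
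Approximate $g$ boundedly and locally uniformly by polynomials $g_l$ in the $r_z$. Replacing $g$ by $g_l$ gives uniformly bounded elements of $\I$. The error in $L^1(k_n\mu_n)$ is $\int|g-g_l|\,d\sigma_{nj}$, which tends to $0$ uniformly in $n$. Since $\mu_n$ is a trace, $|\mu_n(abc)|\le\|a\|\,\|c\|\,\mu_n(|b|)$. It follows that $k_n\mu_n$ converges to \eqref{LK} on all products of functions $e^{isx_j}-1$. Thus, for fixed $j_1,\dots,j_m$, the functions
$$\chi_n(s)=\mu_n\big(e^{is_1x_{j_1}}\cdots e^{is_mx_{j_m}}\big)$$
satisfy $k_n(\chi_n-1)\to\Psi$. Here $\Psi$ is given by \eqref{LK}, is continuous, and vanishes at $0$. The corresponding function of $\mu_n^{*k_n}$ is $\chi_n^{k_n}$, which tends to $e^\Psi$. Moments of resolvents are Laplace transforms of these functions over orthants, so they converge. The marginals converge by \cite{BP1}. This proves (1).

Assume (1). By \cite{BP1}, the marginals of $\mu_n^{\uplus k_n}$ converge. So every subsequence has a further subsequence along which (3), and hence (4), holds. By uniqueness of Laplace transforms, the limit in (1) determines the functions $e^\Psi$, and hence the functions $\Psi$. These determine $\psi$ on $\I$, because
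$$f_z(x)=-iz^2\int_0^\infty e^{isz}(e^{-isx}-1)\,ds,\qquad z\in\C^+,$$
and \eqref{LK} grows at most polynomially in the variables $s$. Therefore all subsequences give the same triplet, and (4) holds.
\end{proof}

\section{Stable laws}

\begin{definition}
Let $\nu$ be the law of a tracial family $X$ which is not constant. We call $\nu$ \emph{stable} if for every $n$ there are $b_n>0$ and $c_n\in\R^d$ such that $\nu^{\boxplus n}$ is the law of $b_nX+c_n$. It has \emph{index} $\alpha$ if $b_n=n^{1/\alpha}$.
\end{definition}

We recall Haagerup's spaces \cite{Haa,Terp}. The core of a von Neumann algebra $M$ is the crossed product $\widetilde M=M\rtimes_{\sigma^\phi}\R$ by the modular group of a normal faithful semifinite weight $\phi$. It carries the dual action $\theta$ and a canonical trace $\tau$ with $\tau\circ\theta_s=e^{-s}\tau$, and $M$ is the fixed point algebra of $\theta$. The system $(\widetilde M,\theta,\tau)$ depends only on $M$, up to canonical isomorphism. The space $L^\alpha(M)$ consists of the $\tau$-measurable operators $Y$ with $\theta_s(Y)=e^{-s/\alpha}Y$. They satisfy
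\begin{equation}\label{tail}
\tau\big(1_{(t,\infty)}(|Y|)\big)=t^{-\alpha}\|Y\|_\alpha^\alpha,\qquad t>0 .
\end{equation}
We call a $d$-tuple $Y$ of self-adjoint elements of $L^\alpha(M)$ \emph{generating} if $\I(Y)$ is weakly dense in $\widetilde M$. If $\alpha<2$, then $(\widetilde M,\tau,Y)$ is a L\'evy measure by \eqref{tail}.

\begin{theorem}\label{stable}
Every stable law has an index $\alpha\in(0,2]$. Those of index $2$ are the shifted semicircular families. For $\alpha<2$, assign to a pair $(M,Y)$ the laws with $A=0$ and L\'evy measure $(\widetilde M,\tau,Y)$. This gives a bijection between
\begin{itemize}
\item isomorphism classes of pairs $(M,Y)$, where $M$ is a nonzero von Neumann algebra and $Y$ is a generating $d$-tuple in $L^\alpha(M)$, and
\item stable laws of index $\alpha$, up to translation.
\end{itemize}
\end{theorem}

\begin{proof}
A stable law has tracial roots, namely the laws of $(X-c_n/n)/b_n$. So it has a triplet. Translation changes only $\gamma$. By Proposition \ref{criterion} applied to the roots, dilation by $b$ changes $A$ to $b^2A$ and $Y$ to $bY$. Hence a nonconstant law with a triplet is stable if and only if, for all $n$,
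\begin{equation}\label{scale}
nA=b_n^2A,\qquad (N,n\tau,Y)\cong(N,\tau,b_nY).
\end{equation}
For each $j$, the classical infinitely divisible law with variance $A_{jj}$ and with the distribution of $Y_j$ on $\R\setminus\{0\}$ as L\'evy measure is then stable with the constants $b_n$. At least one of these laws is nondegenerate. By the classical theory, $b_n=n^{1/\alpha}$ for some $\alpha\in(0,2]$, with $Y=0$ if $\alpha=2$ and $A=0$ if $\alpha<2$. This settles the first two assertions.

Let $\alpha<2$. A pair $(M,Y)$ satisfies \eqref{scale} by means of the dual action, so it gives a stable law.

Conversely, suppose that \eqref{scale} holds. Then
$$\tau\big(a(t^{1/\alpha}Y)\big)=t\,\tau\big(a(Y)\big),\qquad a\in\I^2,$$
for all positive integers $t$. The algebra $\I$ is invariant under dilations. So this identity holds for rational $t>0$, and by continuity for all $t>0$. Therefore
$$V_s\,a(Y)=e^{s/2}a(e^{-s/\alpha}Y),\qquad a\in\I,$$
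defines a strongly continuous unitary group on $L^2(N,\tau)$. It implements an action $\theta$ on $N$ with $\theta_s(Y_j)=e^{-s/\alpha}Y_j$ and $\tau\circ\theta_s=e^{-s}\tau$. Let $M$ be the fixed point algebra.

We show that $(N,\theta,\tau)$ is the core of $M$. This is a form of Takesaki duality \cite[Chapter XII]{Tak}, and we give the argument. The $Y_j$ are $\tau$-measurable and their kernels have zero intersection. So $y=\sum_j|Y_j|^\alpha$ is nonsingular, and $\theta_s(y)=e^{-s}y$. For nonnegative $g\in C_c(0,\infty)$, the integral $\int\theta_s(g(y))\,ds$ is a finite scalar. Hence $\mathcal T=\int\theta_s\,ds$ is a normal faithful semifinite operator-valued weight from $N$ to $M$. Choose a normal faithful semifinite weight $\phi$ on $M$, and let $k$ be the density of $\phi\circ\mathcal T$ with respect to $\tau$. This weight is $\theta$-invariant, so $\theta_s(k)=e^{-s}k$. Its modular group $\operatorname{Ad}k^{it}$ restricts to $\sigma^\phi$ on $M$. Landstad's theorem \cite{Lan} says that a continuous unitary group $(k^{it})$ in $N$ with $\theta_s(k^{it})=e^{-ist}k^{it}$ identifies $N$ with the crossed product of $M$ by $\operatorname{Ad}k^{it}$, and $\theta$ with the dual action. Under this identification $\phi\circ\mathcal T$ is the dual weight, so $\tau$ is the canonical trace. Thus $Y$ is a generating tuple in $L^\alpha(M)$.

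Finally, suppose that two pairs give the same law up to translation. By Theorem \ref{LKthm}, there is a trace-preserving isomorphism of the cores which matches the tuples. It intertwines the dual actions, since these are determined on the generators. So it restricts to an isomorphism $\pi:M\to M'$. It carries the density of the dual weight of $\phi$ to that of $\phi\circ\pi^{-1}$, and hence it is the canonical extension of $\pi$. The two pairs are therefore isomorphic.
\end{proof}

If $M$ is commutative, a generating tuple amounts to a finite measure on the unit sphere of $\R^d$, and we recover the classical parameter. If $M$ is semifinite, then $\widetilde M=M\,\overline\otimes\,L^\infty(\R)$, and the L\'evy measure still splits into an angular and a radial part. The next result shows that in general it does not.

\begin{corollary}
Let $0<\alpha<2$. Every type III factor with separable predual is the algebra $M$ of a stable law of index $\alpha$ in three variables.
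\end{corollary}

\begin{proof}
By \cite{Wog}, such a factor is generated by two self-adjoint elements $a_1,a_2$. Let $k\in L^1(M)$ be the density of a faithful normal state, and put
$$Y_m=k^{1/(2\alpha)}a_m\,k^{1/(2\alpha)}\quad(m=1,2),\qquad Y_3=k^{1/\alpha}.$$
The weak closure of $\I(Y)$ contains the spectral projections of $k$. It therefore contains $p_na_mp_n$, where $p_n=1_{[1/n,n]}(k)\uparrow1$. Hence it contains $M$ and all $k^{it}$, so it equals $\widetilde M$.
\end{proof}

\section{Central limit laws}

We return to an arbitrary choice of faces. Let $C$ be a complex positive semidefinite $d\times d$ matrix, and choose vectors $e_j$ with $\langle e_j,e_i\rangle=C_{ij}$. Let $\mu_C$ be the law of the family $|e_j\rangle\langle\xi|+|\xi\rangle\langle e_j|$. Then $\Gamma(\mu_C)$ is the central limit law of \cite{Voi,Liu}. There, convergence of moments is proved under bounds on moments of all orders. For weak convergence, we obtain the exact condition.

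\begin{theorem}
Let $X_{nk}$ be families of self-adjoint operators such that $\xi$ is in the domain of each $X_{nk,j}$ and $v_{nk,j}=X_{nk,j}\xi$ is orthogonal to $\xi$. Suppose that
$$\max_k\|v_{nk,j}\|\to0,\qquad \sum_k\langle v_{nk,j},v_{nk,i}\rangle\to C_{ij}.$$
Then the sums of the rows converge to $\Gamma(\mu_C)$ if and only if
\begin{equation}\label{lind}
\sum_k\big\|1_{\{|x|>\varepsilon\}}(X_{nk,i})\,v_{nk,j}\big\|^2\to0\qquad\text{for all }\varepsilon>0\text{ and all }i,j.
\end{equation}
\end{theorem}

\begin{proof}
The array is infinitesimal. By Theorem \ref{main}, we must decide when its Boolean sums tend to $\mu_C$. Applying \eqref{schur} to the vector $z\xi-v_{nk,j}$ shows that the Boolean sum of the $n$-th row has
$$u_j(z)=r_z(T_j)v_j,\qquad K_j(z)=\langle r_z(T_j)v_j,v_j\rangle,$$
where $v_j=\bigoplus_kv_{nk,j}$. We claim that convergence to $\mu_C$ is equivalent to
\begin{equation}\label{small}
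\|(r_z(T_i)-z^{-1})v_j\|\to0\qquad\text{for all }z,i,j .
\end{equation}
If \eqref{small} holds, then $K_j(z)\to C_{jj}/z$, and each $\beta$ of length $m$ tends to $C_{j_1j_m}/(w_1\cdots w_m)$. These are the functions of $\mu_C$. Conversely, assume that they converge. The convergence of $K_j$ and \eqref{norm} give \eqref{small} for $i=j$, that is, $\|u_j(w)-v_j/w\|\to0$. The number $\|(r_z(T_i)-z^{-1})u_j(w)\|^2$ is a linear combination of $\beta$'s, and it vanishes for $\mu_C$. This gives \eqref{small} for all $i$.

By \eqref{schur}, replacing $r_z(T_{nk,i})$ by $r_z(X_{nk,i})$ changes the image of $v_{nk,j}$ by $O(\|v_{nk,i}\|\,\|v_{nk,j}\|)$. The sum of the squares of these errors tends to $0$. So \eqref{small} is equivalent to
$$\sum_k\|(r_z(X_{nk,i})-z^{-1})v_{nk,j}\|^2\to0 .$$
This is equivalent to \eqref{lind}, because $r_z-z^{-1}$ is continuous on $\hR$ and vanishes only at $0$, while $\sum_k\|v_{nk,j}\|^2$ is bounded.
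\end{proof}

\begin{remark}
For $i=j$, condition \eqref{lind} is Lindeberg's condition. Without a trace, the conditions with $i\ne j$ cannot be omitted. For example, take $n$ copies of the pair on $\C^2$ in which $\sqrt n\,X_1$ exchanges $\xi$ with a unit vector in $\xi^\perp$, and $X_2$ is the projection onto $\xi^\perp$. Both variables satisfy Lindeberg's condition, but \eqref{lind} fails for $i=2$ and $j=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BN} S.~T. Belinschi and A. Nica, $\eta$-series and a Boolean Bercovici--Pata bijection for bounded $k$-tuples, \emph{Adv. Math.} 217 (2008), 1--41.

\bibitem{BPV} S.~T. Belinschi, M. Popa and V. Vinnikov, Infinite divisibility and a non-commutative Boolean-to-free Bercovici--Pata bijection, \emph{J. Funct. Anal.} 262 (2012), 94--123.

\bibitem{BP1} H. Bercovici and V. Pata, Stable laws and domains of attraction in free probability theory, with an appendix by P. Biane, \emph{Ann. of Math.} 149 (1999), 1023--1060.

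\bibitem{BP2} H. Bercovici and V. Pata, A free analogue of Hin\v cin's characterization of infinite divisibility, \emph{Proc. Amer. Math. Soc.} 128 (2000), 1011--1015.

\bibitem{BV} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, \emph{Indiana Univ. Math. J.} 42 (1993), 733--773.

\bibitem{CG} G.~P. Chistyakov and F. G\"otze, Limit theorems in free probability theory I, \emph{Ann. Probab.} 36 (2008), 54--90.

\bibitem{DJW} E. Davis, D. Jekel and Z. Wang, Tree convolution for probability distributions with unbounded support, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 18 (2021).

\bibitem{Dix} J. Dixmier, \emph{Von Neumann Algebras}, North-Holland, 1981.

\bibitem{Gao} M. Gao, Two-faced families of non-commutative random variables having bi-free infinitely divisible distributions, arXiv:1507.08270.

\bibitem{GSS} P. Glockner, M. Sch\"urmann and R. Speicher, Realization of free white noises, \emph{Arch. Math.} 58 (1992), 407--416.

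\bibitem{Haa} U. Haagerup, $L^p$-spaces associated with an arbitrary von Neumann algebra, \emph{Colloq. Internat. CNRS} 274 (1979), 175--184.

\bibitem{HHW} T. Hasebe, H.-W. Huang and J.-C. Wang, Limit theorems in bi-free probability theory, \emph{Probab. Theory Related Fields} 172 (2018), 1081--1119.

\bibitem{JL} D. Jekel and W. Liu, An operad of non-commutative independences defined by trees, \emph{Dissertationes Math.} 553 (2020).

\bibitem{Junge} M. Junge, Embeddings of non-commutative $L_p$-spaces into non-commutative $L_1$-spaces, $1<p<2$, \emph{Geom. Funct. Anal.} 10 (2000), 389--406.

\bibitem{Lan} M.~B. Landstad, Duality theory for covariant systems, \emph{Trans. Amer. Math. Soc.} 248 (1979), 223--267.

\bibitem{Len} R. Lenczewski, Decompositions of the free additive convolution, \emph{J. Funct. Anal.} 246 (2007), 330--365.

\bibitem{Liu} W. Liu, Free-Boolean independence for pairs of algebras, arXiv:1710.01374.

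\bibitem{Liu2} W. Liu, Free-free-Boolean independence for triples of algebras, arXiv:1801.03401.

\bibitem{Sch} M. Sch\"urmann, \emph{White Noise on Bialgebras}, Lecture Notes in Math. 1544, Springer, 1993.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

\bibitem{Terp} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, lecture notes, University of Copenhagen, 1981.

\bibitem{Voi} D. Voiculescu, Free probability for pairs of faces I, \emph{Comm. Math. Phys.} 332 (2014), 955--980.

\bibitem{Wang} J.-C. Wang, Limit laws for Boolean convolutions, \emph{Pacific J. Math.} 237 (2008), 349--371.

\bibitem{Wog} W. Wogen, On generators for von Neumann algebras, \emph{Bull. Amer. Math. Soc.} 75 (1969), 95--99.

\end{thebibliography}

\end{document}
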